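\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{assumptions}{Assumptions}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}\newcommand{\C}{\mathbb C}\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}\newcommand{\HH}{\mathbb H}
\newcommand{\cP}{\mathcal P}\newcommand{\cK}{\mathcal K}\newcommand{\cS}{\mathcal S}
\newcommand{\cM}{\mathcal M}\newcommand{\cA}{\mathcal A}\newcommand{\cV}{\mathcal V}
\newcommand{\cF}{\mathcal F}\newcommand{\fm}{\mathfrak m}\newcommand{\sA}{\mathsf A}
\newcommand{\eps}{\varepsilon}\newcommand{\eff}{\mathrm{eff}}\newcommand{\Err}{\mathrm{Err}}
\DeclareMathOperator{\Curl}{Curl}\DeclareMathOperator{\dv}{div}
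\DeclareMathOperator{\im}{Im}\DeclareMathOperator{\re}{Re}

\title[Nanoresonators inside and outside the lattice band]{The effective medium of all-dielectric nanoresonators\\ inside and outside the lattice band}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study electromagnetic scattering by a dilute cubic array of high-index nanoparticles of size $a$, driven at distance $a^h$ from a dielectric resonance. The validity of the effective magnetic medium is decided by an interval of detunings, the band of the dipole lattice. Outside the band we prove convergence of the far fields with no smallness condition, for all $0<h<2$, at the optimal rate $a^{2h/3}+a^{1-h/3}+a^{2-h}$. The band contains every detuning with negative effective permeability. Inside it, the far-field operator has no limit for a residual set of detunings, but the same rate survives in weak $L^1$ wherever the effective problem is well posed. This sharpens the positive-permeability part of a theorem of Cao, Ghandriche and Sini, and it disproves and corrects the negative-permeability part.
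\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of the results}

\subsection{Background and motivation}
A nanoparticle with a high refractive index resonates at frequencies fixed by the vector Newtonian operator, and near such a frequency it radiates like a magnetic dipole \cite{ALZ,CGS1}. A cluster of non-magnetic particles can therefore act as a magnetic material. For absorbing particles with a fixed volume fraction, this was proved by homogenization in \cite{BBF}.

The lossless, dilute and nearly resonant regime was treated by Cao, Ghandriche and Sini \cite{CGS2}, building on \cite{CGS1,CS}. There, about $a^{h-3}$ particles of size $a$ are driven at distance $a^h$ from a resonance, with $9/11<h<1$. Their Theorem 1.4 bounds the far-field error of the effective medium by a sum of terms, one of which is $a^{h/3}$. Its first part assumes weak coupling between the particles. Its second part asserts the same kind of bound for spheres at strong coupling, where the effective permeability is negative. The recent analysis of clusters of dimers in \cite{CGS3} again relies on smallness conditions.

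Strong coupling is governed by the static dipole interaction on the infinite lattice. Costabel, Dauge and Nedaiasl \cite{CDN} studied this operator in connection with the discrete dipole approximation. They proved that it is bounded, that its numerical range contains that of the continuous operator, and that the static scheme is stable outside this range. A Bloch spectrum plays a comparable role for plasmonic inclusions in \cite{BDT}. We call the spectrum of the lattice operator the \emph{band}. Our conclusions for the far fields of the actual particles are the following.
\begin{enumerate}
\item Outside the band, the effective medium is valid for all $0<h<2$, and we find the optimal rate. See \textbf{Theorems \ref{T1}} and \textbf{\ref{T2}}.
\item Inside the band, no effective medium is valid at a generic detuning in the sense of Baire. The medium of \cite{CGS2} is nevertheless accurate outside a set of small measure. See \textbf{Theorem \ref{T3}}.
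\item The failure can be seen with one fixed incident wave, in the setting of \cite[Theorem 1.4(2)]{CGS2}. See \textbf{Theorem \ref{T4}}.
\end{enumerate}

The proofs have two main steps. A Schur complement first reduces the Lippmann--Schwinger equation exactly to the resonant modes, using the Helmholtz decomposition as in \cite{ALZ,CGS1}. The far-field error is then written as a quadratic expression in a boundary-layer residual. Inside the band we also use three known ideas: the Birman--Schwinger description of the eigenvalues of a scattering matrix (see \cite{Push}), weak $L^1$ bounds for dissipative resolvents (see \cite{AENSS}), and the absence of eigenvalues for self-adjoint Toeplitz operators \cite{HW}.

\subsection{The cluster and its electromagnetic fields}
Let $D$ be the union of the particles and $\eta$ their contrast. We consider
\[
\Curl E=ikH,\qquad \Curl H=-ik(1+\eta\chi_D)E\qquad\text{in }\R^3,
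\]
with the Silver--M\"uller radiation condition and the incident wave $E^{Inc}=p\,e^{ik\theta\cdot x}$, where $\theta,p\in\mathbb S^2$ and $p\perp\theta$. The electric far field is $E^\infty(\hat x,\theta,p)$. Put
\[
\Phi_k(x)=\frac{e^{ik|x|}}{4\pi|x|},\qquad G_kJ=(k^2+\nabla\dv)\,\Phi_k*J,\qquad \Upsilon_k=(k^2+\nabla\nabla)\Phi_k\quad(x\ne0).
\]
Fields are always extended by zero. Recall that $-G_0$ is the orthogonal projection of $L^2(\R^3)^3$ onto gradients. The polarization $J=\eta E$ solves $(\eta^{-1}-G_k)J=E^{Inc}$ in $D$.

\begin{assumptions}\leavevmode
\begin{enumerate}
\item[I).] \emph{The shape.} $B\subset\{|y|<1\}$ is a Lipschitz domain. Let $\HH\subset L^2(B)^3$ consist of the fields that are divergence free in $\R^3$, so that $\HH^\perp=\nabla H^1(B)$. Let $P,P^\perp$ be the projections onto these spaces. Let $N$ and $N_2$ be the operators on $B$ with kernels $\Phi_0(x-y)$ and $-|x-y|/8\pi$. We fix an eigenvalue $\lambda>0$ of $PN$ on $\HH$, with eigenspace $\E$, and set
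\[
\cP e=\frac12\int_By\times e\,dy\quad(e\in\E),\qquad \mathbf P_0=\cP\cP^*,\qquad \beta=\|\mathbf P_0\|>0 .
\]
The Magnetization operator $Q=-P^\perp G_0$ is coercive on $\HH^\perp$, and
\[
\cS=P_\E\big(N_2+NQ^{-1}P^\perp N\big)\big|_\E
\]
is positive definite (see Section \ref{S4}).
\item[II).] \emph{The distribution.} $\Omega$ is a bounded $C^{1,\alpha}$ domain, $0<\alpha<1$. Let $\Omega_m$ be the open lattice cube of side $d$ centered at $z_m=z_0+dm$, $m\in\Z^3$. The set $\Lambda\subset\Z^3$ is such that $\Omega^d=\bigcup_{m\in\Lambda}\Omega_m\subset\Omega$, and almost every point of $\Omega\setminus\Omega^d$ is within $C_0d$ of $\partial\Omega$. We take $D=\bigcup_{m\in\Lambda}(z_m+aB)$ and put $\delta=a/d$, $\phi=\delta^3$.
\item[III).] \emph{The contrast and the frequency.} We fix $\sigma\in\R$ and define the detuning $w$ by
\begin{equation}\label{detune}
(k^2a^2\eta)^{-1}=\lambda+\sigma k^2a^2+\phi\,w .
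\end{equation}
Lossless particles have real $w$, and absorbing particles have $\im w<0$.
\item[IV).] \emph{The asymptotic regime.} All limits are taken as
\[
\eps:=d+\delta^2+a^2\phi^{-1}\|\cS-\sigma\|\longrightarrow0 .
\]
\end{enumerate}
\end{assumptions}

The tensor $\mathbf P_0$ is that of \cite{CGS2}. That paper takes $\eta=\eta_0a^{-2}$, $1-k^2\eta_0\lambda=\pm c_0a^h$ and $d^3=c_r^3a^{3-h}$. This is the case $\sigma=0$, $w=\pm c_0c_r^3/(\eta_0k^2)$, and weak coupling means that $|w|$ is large.

\subsection{The effective medium and the band}
The effective medium has permittivity $1$ and permeability $\mu_\Omega$, equal to $I$ outside $\Omega$ and to
\[
\mu=I+\cP\big(w-\tfrac13\cP^*\cP\big)^{-1}\cP^*
\]
in $\Omega$, as in \cite{CGS2}. Its magnetic field solves $H=H^{Inc}+G_k(\mu_\Omega-I)H$. In terms of $U=(w-\frac13\cP^*\cP)^{-1}\cP^*H$, this equation reads
\[
(w-T)U=\cP^*H^{Inc}\quad\text{in }L^2(\Omega;\E),\qquad T=\cP^*(G_k+\tfrac13)\cP .
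\]
We call $(k,w)$ \emph{regular} if $w-\frac13\cP^*\cP$ and $w-T$ are invertible and $\xi\cdot\mu\xi\neq0$ for all $\xi\in\R^3\setminus\{0\}$. This is an open condition in $\C^2$. When $k$ is understood, we say that $w$ is regular. For a regular pair, let $E^\infty_\eff$ be the effective far field and put
\[
\Err=\sup_{\hat x,\theta,p}|E^\infty-E^\infty_\eff| .
\]

Let $L_\infty$ be the convolution with $\cP^*\Upsilon_0(n)\cP$ on $\ell^2(\Z^3;\E)$, where $\Upsilon_0(0):=0$. The band $\Sigma$ is the spectrum of $L_\infty$. By Lemma \ref{lattice} it is a compact interval, and
\[
\Sigma\supset[-\tfrac23\beta,\tfrac13\beta].
\]
For real $w$ outside the interval on the right, $\mu$ is positive definite. When $\mathbf P_0=\beta I$, the computations in \cite{CDN} show that $\Sigma$ corresponds approximately to $\mu\le0.09$ or $\mu\ge11.8$. We do not use these values.

\begin{theorem}\label{T1}
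Let $k$ and $w$ range over compact subsets of $(0,\infty)$ and $\{\im w\le0\}\setminus\Sigma$. Then $(k,w)$ is regular, and $\Err\le C\eps$ for small $\eps$. In particular, for $d^3=c_r^3a^{3-h}$,
\begin{align*}
\Err&=O\big(a^{2h/3}+a^{1-h/3}+a^{2-h}\big)&&\text{if }\sigma=0\text{ and }0<h<2,\\
\Err&=O\big(a^{2h/3}+a^{1-h/3}\big)&&\text{if }\cS=\sigma I\text{ and }0<h<3 .
\end{align*}
\end{theorem}

\begin{theorem}\label{T2}
Fix $k>0$. Let $\sigma=0$, $d^3=c_r^3a^{3-h}$ and $|\Omega\setminus\Omega^d|\ge cd$ with $c>0$. Let $\mathcal J\subset\R\setminus\Sigma$ be a compact interval of positive length. Then
\[
\liminf_{a\to0}\ \eps^{-1}\sup_{w\in\mathcal J}\Err>0
\]
for every $B$ and $\lambda$ if $1\le h<2$. If $0<h<1$, the same holds for a suitable eigenvalue $\lambda$ of the ring $B=\{(\rho-\frac12)^2+y_3^2<\frac1{25}\}$, where $\rho^2=y_1^2+y_2^2$.
\end{theorem}

\begin{remark}\label{ball}
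Three comments on these theorems follow.
\begin{enumerate}
\item For $h\le1$ the rate is $a^{2h/3}$, the square of the term $a^{h/3}$ in \cite{CGS2}.
\item The operator $\cS$ is scalar if $\lambda$ is simple, or if the symmetries of $B$ act irreducibly on $\E$. In that case, for $\sigma=0$ and $h=2$, Theorem \ref{T1} gives a limit in which $w$ is replaced by $w-k^2c_r^3\cS$, provided that this number is outside $\Sigma$. So the range $h<2$ cannot be enlarged for $\sigma=0$.
\item For the unit ball and $\lambda=\pi^{-2}$, one has $\dim\E=3$ and $\mathbf P_0=12\pi^{-3}I$ \cite{ALZ,CGS2}. The modes are curls of fields $\psi(|y|)c$ with $c$ constant. By the mean value property their static interaction is exactly dipolar. Thus $R_1=R_2=0$ in Proposition \ref{red}, and $\delta^2$ may be replaced by $\delta^3$ in the error bounds.
\end{enumerate}
\end{remark}

\subsection{Breakdown inside the band}
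One may sweep the detuning by varying either the contrast or the frequency. To cover both, we call a \emph{tuning} a family of maps $s\mapsto(k_a(s),w_a(s))$ with the following properties. They are holomorphic on discs exhausting $\C$, they are real for real $s$, and they converge locally uniformly to $(k,s)$, where $k>0$. The contrast is then given by \eqref{detune}. One example is $(k_a,w_a)=(k,s)$. The setting of \cite{CGS2}, with $\eta_0$ and $c_0$ independent of $a$, is the tuning
\[
k_a(s)^2=\frac{1-s\phi/\lambda}{\eta_0\lambda},\qquad w_a(s)=\frac{s}{1-s\phi/\lambda},\qquad s=\pm c_0c_r^3\lambda .
\]
Let $\cF g=\int_{\mathbb S^2}E^\infty(\cdot,\theta,g(\theta))\,d\theta$ be the far-field operator of the cluster, acting on tangential fields in $L^2(\mathbb S^2)$.

\begin{theorem}\label{T3}
Fix a tuning.
\begin{enumerate}
\item Given any sequence of clusters with $\eps\to0$, there is a residual set of $s\in\Sigma$ for which $\cF$ has no limit in operator norm. In particular, $\Err\not\to0$ at every regular point of this set.
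\item If $\mathcal J\subset\R$ is a compact interval of regular points, then for small $\eps$
\[
\big|\{s\in\mathcal J:\ \Err>t\}\big|\le C\eps/t\qquad\text{for all }t>0 .
\]
If $\mathbf P_0=\beta I$, every real $s\notin\{-\frac23\beta,-\frac16\beta,0,\frac13\beta\}$ is regular.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{T4}
Let $B$ be the unit ball and $\lambda=\pi^{-2}$. Assume that $\partial\Omega$ contains a flat piece orthogonal to $\nu=(1,1,1)/\sqrt3$, that $\Lambda=\{m:\Omega_m\subset\Omega\}$, and that $\eps^2=o(d)$. Fix a tuning, and fix an incident wave with $\theta\times p$ neither parallel nor orthogonal to $\nu$. Then, for every compact interval $\mathcal J\subset(-\frac23\beta,\frac13\beta)$ of regular points and of positive length,
\[
\liminf\ \sup_{s\in\mathcal J}\ \sup_{\hat x}|E^\infty-E^\infty_\eff|(\hat x,\theta,p)>0 .
\]
Consequently, for any sequence of such clusters and any numbers $\omega_j\to0$, the set of $s\in\mathcal J$ at which this error is $O(\omega_j)$, uniformly in $\hat x$, is meagre.
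\end{theorem}

\begin{remark}
For $\sigma=0$, the condition $\eps^2=o(d)$ holds when $3/5<h<9/5$. The negative regime of \cite{CGS2} is $|s|<\beta/3$. Hence the estimate in \cite[Theorem 1.4(2)]{CGS2} fails for a residual set of $c_0$ in such a domain, and Theorem \ref{T3}(2) is a valid replacement. If $\sum_j\eps_j<\infty$, the Borel--Cantelli lemma gives $\Err\to0$ at almost every regular $s$. So ``residual'' cannot be replaced by ``almost every'' in Theorem \ref{T3}(1). We do not know whether the flat piece is needed in Theorem \ref{T4}.
\end{remark}

\textbf{Section \ref{S2}} states the reduction and the regularity of the effective field, and proves Theorems \ref{T1} and \ref{T2}. \textbf{Section \ref{S3}} proves Theorems \ref{T3} and \ref{T4}. The reduction is justified in \textbf{Section \ref{S4}} and the regularity in \textbf{Section \ref{S5}}. The lattice sums are treated in the Appendix.

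\section{The effective medium outside the band}\label{S2}

\subsection{Reduction to the resonant modes}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ inner product and $(\cdot,\cdot)$ for the bilinear $L^2$ pairing. The operators $G_k$ and $T$ are symmetric for the latter. For $V,V'$ of class $C^2$ near $\overline\Omega$, put $f=\cP^*\Curl V$, $f'=\cP^*\Curl V'$ and
\[
\sA=k^2\big((\eta^{-1}-G_k)^{-1}V,V'\big)_D,\qquad \sA_\eff=\big((w-T)^{-1}f,f'\big)_\Omega .
\]
The far-field asymptotics of $\Phi_k$ show that $\sA=4\pi q\cdot E^\infty$ and $\sA_\eff=4\pi q\cdot E^\infty_\eff$ when
\begin{equation}\label{planes}
V=p\,e^{ik\theta\cdot x},\qquad V'=q\,e^{-ik\hat x\cdot x},\qquad q\perp\hat x .
\end{equation}
Estimates below are uniform for $V,V'$ bounded in $C^2$, and primed objects are built from $V'$. For $k>0$, the Herglotz operator $\cV g=\int_{\mathbb S^2}g(\theta)e^{ik\theta\cdot x}d\theta$ satisfies
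\begin{equation}\label{herg}
\im G_k=\frac{k^3}{16\pi^2}\cV\cV^*,\qquad \cF=\frac{k^2}{4\pi}\cV^*(\eta^{-1}-G_k)^{-1}\cV .
\end{equation}

The operator $K=G_k-G_0$ is the convolution with $K(x)=\Upsilon_k-\Upsilon_0$, and $|K|+|x||\nabla K|\le C/|x|$ on bounded sets. We write $T=T_0+\cK$, where $\cK=\cP^*K\cP$ is compact.

We identify sequences on $\Z^3$ with functions that are constant on the cubes $\Omega_m$. A kernel $R(n)$ then acts by $Ru=\sum_nR(n)u(\cdot-dn)$. Let $X\subset L^2(\Omega;\E)$ consist of such functions supported in $\Omega^d$, and let $\Pi$ be the projection onto $X$. By Lemma \ref{lattice},
\begin{equation}\label{L}
L:=\Pi L_\infty\Pi=\Pi(T_0+R_0)\Pi,\qquad R_0\text{ even},\quad R_0(n)=O(|n|^{-5}),\quad\sum_nR_0(n)=0 .
\end{equation}

\begin{proposition}\label{red}
Let $(k,w)$ range over a compact subset of $(\C\setminus\{0\})\times\C$, and let $\eps$ be small. There are a symmetric operator $M$ on $X$ and a linear map $V\mapsto\tilde f\in X$, both holomorphic in $(k,w)$, with the following properties.
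\begin{enumerate}
\item[(a)] $M=w-T_a+O(d^3+a+\phi)$ and $\tilde f=f^0+O(a+\phi)$. Here $f^0\in X$ equals $f(z_m)$ on $\Omega_m$, the operator $T_a$ does not depend on $w$, and
\[
T_a=L+\Pi(\cK+\delta R_1+\delta^2R_2)\Pi+k^2a^2\phi^{-1}(\cS-\sigma)+O(d+\phi).
\]
The kernels $R_1,R_2$ depend only on $B$ and $\lambda$. The first is odd, and $R_i(n)=O(|n|^{-3-i})$.
\item[(b)] $\eta^{-1}-G_k$ is invertible if and only if $M$ is, and then $\sA=(M^{-1}\tilde f,\tilde f')+O(\phi)$.
\item[(c)] For $k>0$ and real $w$, the operator $M$ is invertible, and
\[
\im\langle M^{-1}v,v\rangle=\frac{k}{16\pi^2}\int_{\mathbb S^2}\sum_q|(M^{-1}v,\tilde f')|^2\,d\hat x\qquad(v\in X).
\]
Here $V'$ is as in \eqref{planes}, and $q$ runs over an orthonormal basis of $\hat x^\perp$.
\item[(d)] For $k>0$ and real $w,t$, the same construction applied to $G^t=\re G_k+t\im G_k$ gives a self-adjoint operator $M^t$, continuous in $(k,w)$. It satisfies (a) with $\cK^t=\re\cK+t\im\cK$ in place of $\cK$. It has a kernel exactly when $\eta^{-1}-G^t$ does.
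\end{enumerate}
\end{proposition}

The proof is given in Section \ref{S4}.

\subsection{Regularity of the effective field}
\begin{proposition}\label{reg}\leavevmode
\begin{enumerate}
\item[(a)] Let $k>0$. If $\eta>0$, then $\eta^{-1}-G_k$ is invertible on $L^2(D)^3$. The point $w$ is regular if $\im w<0$ or $w\in\R\setminus[-\frac23\beta,\frac13\beta]$. If $\mathbf P_0=\beta I$, so is every real $w\notin\{-\frac23\beta,-\frac16\beta,0,\frac13\beta\}$.
\item[(b)] On every compact set of regular pairs, $U=(w-T)^{-1}f$ satisfies, for some $\gamma>0$,
\[
\|U\|_{C^{0,\gamma}(\overline\Omega)}+\sup_{y\ne0}|y|^{-1/2}\|U(\cdot+y)-U\|_{L^2(\R^3)}\le C\|V\|_{C^2}.
\]
\end{enumerate}
\end{proposition}

The proof is given in Section \ref{S5}.

\subsection{A-priori estimates}
\begin{proposition}\label{apr}
Put $u=\Pi U$ and $r=\tilde f-Mu$. On compact sets of regular pairs,
\begin{gather}
\|r\|\le C(d^{1/2}+\eps),\label{r}\\
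(r,u')=\big((\delta^2R_2+k^2a^2\phi^{-1}(\cS-\sigma))u,u'\big)+O(d+\delta d^{1/2}+\phi)=O(\eps).\label{ru}
\end{gather}
Whenever $M$ is invertible,
\begin{equation}\label{identity}
\sA-\sA_\eff=(M^{-1}r,\tilde f')+O(d+\phi),\qquad (M^{-1}r,\tilde f')=(r,u')+(M^{-1}r,r').
\end{equation}
The constants do not involve $\|M^{-1}\|$.
\end{proposition}

\begin{proof}
We average the translation estimate of Proposition \ref{reg}(b) over $|y|\le\sqrt3d$ and use $|\Omega\setminus\Omega^d|\le Cd$. This gives
\begin{equation}\label{transl}
\|U-u\|\le Cd^{1/2},\qquad \|\Delta_nu\|\le C(d|n|)^{1/2},\qquad\text{where }\Delta_nu=u(\cdot-dn)-u .
\end{equation}
Likewise $\|f'-\Pi f'\|\le Cd^{1/2}$, so $(U-u,f')=(U-u,f'-\Pi f')=O(d)$.

Both $R_0$ and $R_1$ sum to zero. Hence $R_iu=\sum_nR_i(n)\Delta_nu=O(d^{1/2})$ for $i=0,1$. Since $R_0$ is even,
\[
(R_0u,u')=-\tfrac12\sum_n(R_0(n)\Delta_nu,\Delta_nu')=O(d).
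\]
By \eqref{L} and Proposition \ref{red}(a),
\[
r=\Pi(w-T)(U-u)+\Pi\big(R_0+\delta R_1+\delta^2R_2+k^2a^2\phi^{-1}(\cS-\sigma)\big)u+O(d+\phi).
\]
This proves \eqref{r}. It also proves \eqref{ru}, because $\delta d^{1/2}\le d+\delta^2$ and
\[
((w-T)(U-u),u')=(U-u,f')-((w-T)(U-u),U'-u')=O(d).
\]
Finally, $M^{-1}\tilde f=u+M^{-1}r$ and $(u,\tilde f')=\sA_\eff-(U-u,f')+O(d+\phi)$. Proposition \ref{red}(b) then gives the first formula in \eqref{identity}. The second follows from $\tilde f'=Mu'+r'$ and the symmetry of $M$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}
Regularity follows from Proposition \ref{reg}(a). We claim that $\|M^{-1}\|\le C$, for small $\eps$, on every compact set of regular pairs with $w\notin\Sigma$.

Otherwise there are clusters with $\eps\to0$, parameters converging to a pair $(k,w)$ in that set, and unit vectors $v_j\in X$ with $(w-L-\Pi\cK)v_j\to0$. We may assume that $v_j\rightharpoonup v$ in $L^2(\Omega;\E)$. For $\omega\in C_c^\infty(\Omega;\E)$, \eqref{L} gives $L\Pi\omega\to T_0\omega$. Testing against $\Pi\omega$ yields $(w-T)v=0$, so $v=0$. By compactness $\cK v_j\to0$, and hence $(w-L)v_j\to0$. This is impossible, since $L$ is self-adjoint with spectrum in the interval $\Sigma$.

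Proposition \ref{apr} now gives $|\sA-\sA_\eff|\le C\eps+C(d^{1/2}+\eps)^2\le C\eps$. For $d^3=c_r^3a^{3-h}$, the quantities $d$, $\delta^2$ and $a^2\phi^{-1}$ are constant multiples of $a^{1-h/3}$, $a^{2h/3}$ and $a^{2-h}$. \qed

\subsection{Proof of Theorem \ref{T2}}
In \eqref{planes} take $\hat x=\theta$ and $q=p$, with $e:=\cP^*(\theta\times p)\neq0$. Then $f\cdot f'=k^2|e|^2$. The lower half-plane, the interval $\mathcal J$ and all large $w$ lie in one component $\mathcal O$ of the set of regular points outside $\Sigma$. By the preceding proof, the holomorphic functions $(\sA-\sA_\eff)/\eps$ are bounded on each compact subset of $\mathcal O$ for small $\eps$. If the theorem fails, they tend to zero on $\mathcal J$ along a sequence. By Vitali's theorem they then tend to zero locally uniformly in $\mathcal O$.

\emph{The case $1\le h\le3/2$.} Here $\eps\asymp d$ and $d^3+a+\phi=o(d)$. On a large circle, Proposition \ref{red} gives $\sA=((w-T_a)^{-1}f^0,f'^0)+o(d)$. Therefore
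\[
\frac1{2\pi i}\oint(\sA-\sA_\eff)\,dw=(f^0,f'^0)-(f,f')+o(d)=-k^2|e|^2|\Omega\setminus\Omega^d|+o(d),
\]
which is not $o(\eps)$.

\emph{The other cases.} Now $d+\delta d^{1/2}+\phi=o(\eps)$. By Proposition \ref{apr}, $(\sA-\sA_\eff)/\eps$ converges to a nonzero multiple of $(ZU,U')$. Here $Z=\cS$ if $h>3/2$, and $Z=\sum_nR_2(n)$ if $h<1$. As $w\to\infty$, we have $w^2(ZU,U')\to k^2|\Omega|(Ze,e)$. It suffices to show that $(Ze,e)\neq0$. This is clear for $Z=\cS$.

For the ring, the azimuthal fields $j(\rho,y_3)\mathbf e_\varphi$ form a subspace of $\HH$ that is invariant under $N$. On it, $N$ has a positive kernel, proportional to $\int_0^{2\pi}|x-y|^{-1}\cos\varphi\,d\varphi$. Let $\lambda$ be its largest eigenvalue there. By the Perron--Frobenius theorem it is simple in this subspace, with an eigenfunction that is positive and even in $y_3$. Choose $\theta\times p=\mathbf e_3$. Then $e=P_\E(\frac12\rho\,\mathbf e_\varphi)=j\mathbf e_\varphi$ with $j>0$. Moreover $e=\Curl(\psi\mathbf e_3)$, where $\psi=\int_\rho^\infty j\,d\rho'\ge0$.

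We insert this potential in formula \eqref{inter} below, which defines $R_2$. Since the first moments of $\psi$ vanish and $\Phi_0$ is harmonic,
\[
(Ze,e)=\Big(\int\psi\Big)\Big(\int\psi\,(y_3^2-\tfrac12\rho^2)\Big)\sum_{n\ne0}\partial_3^4\Phi_0(n).
\]
The middle factor equals $\frac18\int_Bj\rho\,(4y_3^2-\rho^2)\,dy$, which is negative because $\rho>2|y_3|$ on $B$. The last factor is positive by Lemma \ref{sum4}. \qed

\section{The effective medium inside the band}\label{S3}

\subsection{Proof of Theorem \ref{T3}(1)}
Fix $s_0\in\Sigma$ and $t\in\R$. We first find $s_a\to s_0$ at which $\cF$ has the eigenvalue $4\pi/(k_a(s_a)(t-i))$.

Choose a finitely supported approximate eigenvector of $L_\infty$ for $s_0$, and translate it into $\Lambda$. After normalization in $L^2(\Omega)$ it tends weakly to zero, so its image under $\cK^t$ tends to zero. Hence the self-adjoint matrix $L+\Pi\cK^t\Pi$ has an eigenvalue $\omega_a\to s_0$. By Proposition \ref{red}(d),
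\[
M^t(s)=s-L-\Pi\cK^t\Pi+o(1)
\]
uniformly near $s_0$. One of the ordered eigenvalues of $M^t(s)$ is therefore a continuous function of the form $s-\omega_a+o(1)$. It vanishes at some $s_a\to s_0$.

At $s_a$, writing $k$ for $k_a(s_a)$, we obtain $J\ne0$ with
\[
(\eta^{-1}-G_k)J=(G^t-G_k)J=(t-i)\frac{k^3}{16\pi^2}\cV g,\qquad g=\cV^*J .
\]
Since $\eta^{-1}-G_k$ is invertible, $g\ne0$. By \eqref{herg}, $g=(t-i)\frac k{4\pi}\cF g$, as required.

Let $\cF_j(s)$ be the far-field operators along the given sequence. Put $\zeta_t=4\pi/(k(t-i))$, where $k$ is again the limiting frequency. For $n\ge1$, the set
\[
O_{t,n}=\big\{s\in\Sigma:\ \|(\cF_j(s)-\zeta_t)g\|<1/n\text{ for some }j\ge n\text{ and some }\|g\|=1\big\}
\]
is open in $\Sigma$, and we have just shown that it is dense. Let $s$ lie in all $O_{t,n}$ with $t\in\mathbb Q\cap[0,1]$ and $n\ge1$. A norm limit of $\cF_j(s)$ would be a compact operator with all these $\zeta_t$ in its spectrum, which is impossible. At a regular $s$, the effective far-field operators converge in norm, so $\Err\not\to0$. \qed

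\subsection{Proof of Theorem \ref{T3}(2)}
Along the tuning, $M(s)=s-L-\Pi\cK\Pi+o(1)$ uniformly on bounded subsets of $\C$. Cauchy's estimate gives $\partial_sM=I+o(1)$. For real $s$, Proposition \ref{red}(c) gives $\im M\le0$. Hence, for bounded $s$ with $\im s<0$,
\begin{equation}\label{diss}
\im M(s)\le\tfrac12\im s,\qquad\|M(s)^{-1}\|\le2/|\im s| .
\end{equation}

We use Kolmogorov's inequality \cite[Chapter III]{Gar}: if $\Theta$ is holomorphic in the unit disc and $\im\Theta\ge0$, then its boundary values satisfy $|\{|\Theta|>t\}|\le C|\Theta(0)|/t$. We apply it, after a conformal map, to $\langle M(s)^{-1}v,v\rangle$ on a lower half-disc whose diameter contains $\mathcal J$ in its interior. Polarization and rescaling give
\begin{equation}\label{kolm}
|\{s\in\mathcal J:|(M(s)^{-1}v,v')|>t\}|\le C\|v\|\|v'\|/t\qquad(v,v'\in X).
\end{equation}

By subdividing, we may assume that $\mathcal J=[s_0-\varrho,s_0+\varrho]$ and that the disc $|s-s_0|\le2\varrho$ consists of regular points. Expand the plane wave as
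\[
p\,e^{ik_a(s)\theta\cdot x}=\sum_{\mathbf n\in\mathbb N_0^3}\sum_{l=1}^3\theta^{\mathbf n}p_l\,\frac{(ik_a(s)x)^{\mathbf n}}{\mathbf n!}\,\mathbf e_l .
\]
Then expand the residual of each term in powers of $(s-s_0)/\varrho$. By \eqref{r} and Cauchy's estimates, we obtain on $\mathcal J$
\[
r=\sum_ic_i(s,\theta,p)\,r_i,\qquad|c_i|\le1,\qquad \Xi:=\sum_i\|r_i\|^{1/2}\le C(d^{1/2}+\eps)^{1/2},
\]
where the $r_i\in X$ do not depend on $s,\theta,p$. The same vectors represent $r'$.

Put $\mathcal R(s)=\sup|(M^{-1}r,r')|$, the supremum being over all directions and unit polarizations. If $\mathcal R(s)>t$, then for some $i,j$,
\[
|(M(s)^{-1}r_i,r_j)|>t\,\Xi^{-2}\|r_i\|^{1/2}\|r_j\|^{1/2}.
\]
Summing \eqref{kolm} over $i$ and $j$ gives
\begin{equation}\label{weak}
|\{s\in\mathcal J:\mathcal R(s)>t\}|\le C\,\Xi^4/t\le C(d+\eps^2)/t .
\end{equation}
By Proposition \ref{apr}, $\Err\le C\eps+C\mathcal R$. This proves the estimate for $t$ larger than a fixed multiple of $\eps$, and it is trivial for smaller $t$. The last assertion is in Proposition \ref{reg}(a). \qed

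\begin{remark}
Let $k$ be fixed. Two further facts follow.
\begin{enumerate}
\item By \eqref{identity} and \eqref{diss}, $\Err\le C\eps/|\im w|$ for $\im w<0$ near any regular real point. So an absorption with $|\im w|\gg\eps$ restores the effective medium.
\item Without regularity there is still a criterion for mean-square convergence. Put $S=I+\frac{ik}{2\pi}\cF$ and $W_0=(\eta^{-1}-G_k)^{-1}\cV$. By \eqref{herg}, $S^*S=I+\frac{k^3}{4\pi^2}\im(\eta^{-1})W_0^*W_0$. Thus $S$ is a holomorphic contraction for $\im w<0$ and an isometry for real $w$. By Theorem \ref{T1} it converges to the effective scattering matrix $S_\eff$ in the open half-plane. Hence, for each $g$ and each bounded interval $\mathcal J$, $Sg$ converges weakly in $L^2(\mathcal J\times\mathbb S^2)$ to $S_\eff(\cdot-i0)g$. Comparing norms, the convergence is strong if and only if $\|S_\eff(w-i0)g\|=\|g\|$ for almost every $w\in\mathcal J$.
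\end{enumerate}
\end{remark}

\subsection{Proof of Theorem \ref{T4}}
Identify $\E$ with $\C^3$ so that $\cP=\sqrt\beta\,I$. After a point reflection, we may assume that $\nu$ points into $\Omega$ on the flat piece. We may also assume that $0\notin\mathcal J$. If $\mathcal J\subset(-\infty,0)$, put $c=\nu$. Otherwise choose a unit vector $c\perp\nu$ with $c\cdot(\theta\times p)\ne0$. Suppose, for a contradiction, that the error tends to zero uniformly on $\mathcal J$ along a sequence.

\emph{Step 1: choice of a detuning.} Parametrize the flat piece by $(x_2,x_3)$. Let $\chi(x_2,x_3)\ge0$ be a smooth nonzero function with small support in it. At the limiting frequency, put
\[
\Gamma(w)=\int\chi\,c\cdot U\,dx_2\,dx_3,
\]
where the integral is over the flat piece. By Proposition \ref{reg}(b), $\Gamma$ is holomorphic on the regular set. Its Laurent series at infinity starts with $w^{-1}\int\chi\,c\cdot f$, and this coefficient is nonzero when the support is small. Since $\mathcal J$ is connected to infinity through the lower half-plane, $\Gamma(s_0)\neq0$ for some interior point $s_0$ of $\mathcal J$. We shrink $\mathcal J$ to a short interval centered at $s_0$.

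\emph{Step 2: a corrector of size $d^{1/2}$.} Let $\mathcal R_0(s)=\sup_{\hat x,q}|(M^{-1}r,r')|$ for the fixed incident wave. By Proposition \ref{apr}, $\sup_{\mathcal J}\mathcal R_0\to0$. By \eqref{weak},
\[
\int_{\mathcal J}\mathcal R_0^2\,ds\le Cd\,\sup_{\mathcal J}\mathcal R_0=o(d).
\]
The function $\Theta(s)=\langle M(s)^{-1}r(s),r(\bar s)\rangle$ is holomorphic in the lower half-disc with diameter $\mathcal J$, and continuous on its closure. Proposition \ref{red}(c), \eqref{ru}, \eqref{identity} and $\eps^2=o(d)$ show that $\im\Theta\ge0$ on $\mathcal J$ and $\int_{\mathcal J}\im\Theta=o(d)$. On the arc, $|\Theta|\le Cd/|\im s|$ by \eqref{diss}. The Poisson kernel of the half-disc at $s_0-i\tau$ is at most $C/\tau$ on the diameter, and at most $C\tau|\im s|$ on the arc. Hence, for small $\tau>0$,
\[
\im\Theta(s_0-i\tau)\le C\tau d+o(d)/\tau .
\]

Put $\psi=M(s)^{-1}r(s)$ at $s=s_0-i\tau$. Cauchy's estimate gives $\|\partial_sr\|\le Cd^{1/2}$ near $s_0$, so \eqref{diss} yields
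\[
\im\Theta(s_0-i\tau)\ge\tfrac\tau2\|\psi\|^2-C\tau d^{1/2}\|\psi\| .
\]
Letting $\tau\to0$ slowly enough, we obtain
\[
\|\psi\|\le Cd^{1/2},\qquad M(s_0)\psi=r(s_0)+o(d^{1/2}).
\]
From now on $s=s_0$, and $\tilde u=u+\psi$. Since $R_1=0$ for the ball (Remark \ref{ball}),
\[
(w-L)\tilde u=\Pi(f+\cK\tilde u)+o(d^{1/2}).
\]
The function $f+\cK\tilde u$ is bounded in $H^1$ near $\overline\Omega$. Together with \eqref{transl}, this shows that $v=\tilde u(\cdot+d\mathbf e_1)-\tilde u$ satisfies
\begin{equation}\label{veq}
\|v\|\le Cd^{1/2},\qquad (w-L_\infty)v=o(d^{1/2})\ \text{ in }L^2\text{ of the cubes with }m,\,m+\mathbf e_1\in\Lambda .
\end{equation}

\emph{Step 3: averaging along lattice planes.} Near the flat piece, $m\in\Lambda$ if and only if $l(m):=m_1+m_2+m_3-l_0\ge1$, for an integer $l_0$ depending on $d$. Put
\[
Z(l)=d^2\sum_{l(m)=l}\chi(z_m)\,c\cdot\tilde u_m,\qquad Y(l)=Z(l+1)-Z(l),
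\]
where $\tilde u_m$ is the value on $\Omega_m$. Then $Y$ is the same average of $v$, and $\|Y\|_{\ell^2}^2\le Cd^{-1}\|v\|^2\le C$. Along a subsequence, $Y\rightharpoonup Y_\infty$ in $\ell^2(\Z)$. The limit is supported in $l\ge0$.

Let $\widehat\Upsilon$ be the symbol in Lemma \ref{lattice}. The matrix $\widehat\Upsilon(\vartheta,\vartheta,\vartheta)$ commutes with permutations of the coordinates. Hence $\beta\widehat\Upsilon(\vartheta,\vartheta,\vartheta)c=\hat g(\vartheta)c$, where $\hat g$ is real, even, bounded and continuous for $\vartheta\ne0$. Moreover $\hat g(\pi)=0$, while $\hat g(0^+)=-\frac23\beta$ if $c=\nu$ and $\hat g(0^+)=\frac13\beta$ if $c\perp\nu$. Thus $s_0-\hat g$ takes both signs on open sets.

Fix $l\ge1$, and let $\omega$ take the value $\chi(z_m)c$ on the cubes with $l(m)=l$ and vanish elsewhere. Then $\|\omega\|\asymp d^{1/2}$. In the coordinates $(l,m_2,m_3)$, the symbol of $L_\infty$ is $\beta\widehat\Upsilon(\vartheta,\vartheta+\zeta_2,\vartheta+\zeta_3)$. The Fourier transform of the sequence $\chi(z_m)$ concentrates at $\zeta_2=\zeta_3=0$. By Plancherel's theorem and dominated convergence, $L_\infty\omega$ differs by $o(d^{1/2})$ from the function with values $\chi(z_m)g(l(m)-l)c$, where $g$ is the sequence of Fourier coefficients of $\hat g$. Testing \eqref{veq} against $\omega/d$ gives
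\[
s_0Y_\infty(l)-(g*Y_\infty)(l)=0\qquad(l\ge1).
\]

\emph{Step 4: the contradiction.} We argue as in \cite{HW}. The function $\hat Y=\sum_{l\ge0}Y_\infty(l)e^{il\vartheta}$ is in the Hardy space $H^2$, and so is the conjugate of $(s_0-\hat g)\hat Y$. Their product $(s_0-\hat g)|\hat Y|^2$ is a real function in the Hardy space $H^1$, hence a constant. The change of sign forces this constant to be zero. So $\hat Y$ vanishes on a set of positive measure, and $Y_\infty=0$.

Since $Z(0)=0$, it follows that $Z(l)\to0$ for every $l\ge1$. By Proposition \ref{reg}(b), the contribution of $u$ to $Z(l)$ tends to $\Gamma(s_0)$ for every $l\ge1$. The contribution of $\psi$ is bounded in $\ell^2$. Hence the constant sequence $\Gamma(s_0)$ is in $\ell^2$, which contradicts Step 1.

For the last assertion, consider the set of $s\in\mathcal J$ at which the error is at most $n\omega_j$ for all $j\ge n$. For large $n$ it is closed, and it has empty interior by what we have proved. \qed

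\section{A-priori estimates for the point-interaction approximation}\label{S4}
This section proves Proposition \ref{red}.

\subsection{One particle}
Fields in $\HH$ have mean zero, and $G_ke=k^2\Phi_k*e$ for $e\in\HH$. To see that $Q$ is coercive, extend $\psi\in H^1(B)$ to $\tilde\psi\in H^1(\R^3)$ with $\|\nabla\tilde\psi\|\le C\|\nabla\psi\|$. Then
\[
\|\nabla\psi\|^2=\langle-G_0\nabla\psi,\nabla\tilde\psi\rangle_{\R^3}\le C\langle Q\nabla\psi,\nabla\psi\rangle^{1/2}\|\nabla\psi\| .
\]
For $e\in\HH$, integration by parts gives $\langle N_2e,e\rangle=\|\Phi_0*e\|^2_{L^2(\R^3)}$. Hence $\cS$ is positive definite.

For smooth $F$, Poincar\'e's formula says that $F(y)-\int_0^1t\,(\Curl F)(ty)\times y\,dt$ is a gradient. Therefore, for $e\in\HH$,
\begin{equation}\label{poinc}
\int_Be\cdot F=\int\Curl F\cdot d\fm_e,\qquad\text{where }\int F\cdot d\fm_e:=\int_B\int_0^1t\,F(ty)\cdot(y\times e(y))\,dt\,dy .
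\end{equation}
The vector measure $\fm_e$ is supported in the closed unit ball, and $\Curl\fm_e=e$. Its total variation is at most $C\|e\|$, and its integral is $\frac12\int_By\times e$.

\subsection{The interaction matrix}
Identify $L^2(D)^3$ with $\ell^2(\Lambda;L^2(B)^3)$ by $J_m(y)=a^{3/2}J(z_m+ay)$. Identify the subspace $\ell^2(\Lambda;\E)$ with $X$ by giving the value $d^{-3/2}J_m$ to $\Omega_m$. Both identifications are isometric. Put $\kappa=ka$ and $\cA=\kappa^{-2}G_k$. With one-particle operators acting diagonally, we claim that
\begin{align}
P\cA P&=P(N+\kappa^2N_2)P+\phi\,\mathcal I+O(a^3),\qquad\|\mathcal I\|\le C,\label{b1}\\
P^\perp\cA P&=P^\perp NP+O(a^2+\phi/a),\label{b2}\\
\kappa^2P^\perp\cA P^\perp&=-Q+O(a^2+\phi),\label{b3}
\end{align}
where $\phi\,\mathcal I$ is the off-diagonal part of $P\cA P$. The diagonal parts follow from
\[
\Phi_\kappa=\Phi_0+\frac{i\kappa}{4\pi}-\frac{\kappa^2|x|}{8\pi}+O(a^3),
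\]
since the constant term annihilates $\HH$. For the off-diagonal parts, write $n=m-j$, so that $0<|n|\le C/d$.

In \eqref{b2} the kernel is $a\,\Phi_k(dn+a(y-y'))$. We may subtract its value at $y'=0$, which leaves $O(a^2|dn|^{-2})$. The sum over $n$ is $O(a^2d^{-3})=O(\phi/a)$.

In \eqref{b3} the kernel is
\[
a^3\Upsilon_k(dn+a(y-y'))=\phi\big[\Upsilon_0(n)+O(|n|^{-4})+O(d^2|n|^{-1})\big].
\]
The first term defines a bounded operator by Lemma \ref{lattice}, and the other two have bounded sums.

For \eqref{b1}, two applications of \eqref{poinc} give
\begin{equation}\label{inter}
(\mathcal I_{mj}e,e')=\iint\big[\Upsilon_0(n+\delta(y-y'))+d^3K(dn+a(y-y'))\big]\,d\fm_e(y')\cdot d\fm_{e'}(y).
\end{equation}
Here $\fm_e$ may be replaced by any measure in the unit ball with the same curl. The same splitting as for \eqref{b3} shows that $\|\mathcal I\|\le C$.

For $e,e'\in\E$, Taylor's formula in $\delta$ turns the first term of \eqref{inter} into
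\[
\cP^*\Upsilon_0(n)\cP+\delta R_1(n)+\delta^2R_2(n)+O(\delta^3|n|^{-6}).
\]
This defines $R_1$ and $R_2$, with $R_i(0)=0$. The kernel $R_1$ is odd because $\nabla\Upsilon_0$ is odd. The second term of \eqref{inter} differs from the corresponding entry of $\Pi\cK\Pi$ by $O(d^2|n|^{-2})$, and the diagonal entries of $\Pi\cK\Pi$ are $O(d^2)$. These errors sum to $O(d)$. Hence the compression of $\mathcal I$ to $X$ is
\begin{equation}\label{IXX}
\mathcal I_{XX}=L+\Pi(\cK+\delta R_1+\delta^2R_2)\Pi+O(d+\phi).
\end{equation}

\subsection{The Schur complement}
Write $L^2(D)^3=X\oplus Y$, where $Y=\ell^2(\Lambda;\HH\ominus\E)\oplus\ell^2(\Lambda;\HH^\perp)$. On these three summands put $W=\mathrm{diag}(\phi^{-1/2},1,\kappa)$, and define
\[
\cM=W\big((\kappa^2\eta)^{-1}-\cA\big)W,\qquad b=a^{-1}WV .
\]
Then $\sA=(\cM^{-1}b,b')$. By \eqref{detune} and \eqref{b1}--\eqref{b3},
\begin{align*}
\cM_{XX}&=w-\mathcal I_{XX}-\kappa^2\phi^{-1}(P_\E N_2-\sigma)+O(d^3),\\
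\cM_{YX}&=-\phi^{-1/2}\big[(0,\ \kappa P^\perp N)+O(a^2+\phi)\big],\\
\cM_{YY}&=\mathrm{diag}(\lambda-PN,\ Q)+O(a+\phi),
\end{align*}
and $\cM_{XY}$ is the transpose of $\cM_{YX}$. The block $\cM_{YY}$ has a uniformly bounded inverse. Since $a^3/\phi=d^3$,
\[
\cM_{XY}\cM_{YY}^{-1}\cM_{YX}=\kappa^2\phi^{-1}P_\E NQ^{-1}P^\perp N+O(d^3+a+\phi).
\]
By \eqref{poinc} and $|D|\le C\phi$, we also have $b_X=f^0+O(a)$ and $\|b_Y\|\le C\phi^{1/2}$. Now set
\[
M=\cM_{XX}-\cM_{XY}\cM_{YY}^{-1}\cM_{YX},\qquad\tilde f=b_X-\cM_{XY}\cM_{YY}^{-1}b_Y,\qquad T_a=\mathcal I_{XX}+\kappa^2\phi^{-1}(\cS-\sigma).
\]
These estimates and \eqref{IXX} prove (a). Part (b) follows from
\[
(\cM^{-1}b,b')=(M^{-1}\tilde f,\tilde f')+(\cM_{YY}^{-1}b_Y,b'_Y).
\]

For (c), we have $\eta>0$, so $M$ is invertible by Proposition \ref{reg}(a). Put $J=W\cM^{-1}(v,0)$. Then $\im\langle M^{-1}v,v\rangle=\langle(\im\cA)J,J\rangle$ and $(J,V')=a\,(M^{-1}v,\tilde f')$. It remains to apply \eqref{herg}.

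For (d), note that $G^t=\frac{1-it}2G_k+\frac{1+it}2G_{-k}$, with coefficients that sum to one. Except for $\cK$, the main terms in \eqref{b1}--\eqref{IXX} are the same for $k$ and $-k$. So the argument applies unchanged, and $\cM$ is now self-adjoint. \qed

\section{Well-posedness and regularity of the effective problem}\label{S5}
This section proves Proposition \ref{reg}.

\subsection{Proof of part (a)}
The eigenvalues of $\mu$ are $1+\beta_i/(w-\beta_i/3)$, where the $\beta_i$ are those of $\mathbf P_0$. In each listed case, the two algebraic conditions for regularity follow. If $\im w<0$, then $w-T$ is invertible because $\im T\ge0$.

Let $w$ be real. If $w\notin[-\frac23\beta,\frac13\beta]$, then $w-T_0$ is definite, since $-1\le G_0\le0$. For the isotropic case we use the following fact \cite{FP,CDS}. On $L^2(\Omega)^3$, the operator $-G_0$ is $0$ on the fields that are divergence free in $\R^3$, and it is $1$ on $\nabla H^1_0(\Omega)$. On gradients of harmonic functions it is $\frac12$ plus a compact operator, because the Neumann--Poincar\'e operator of a $C^{1,\alpha}$ surface is compact. So if $\mathbf P_0=\beta I$, the essential spectrum of $T_0$ is contained in the four excluded points. In both cases, $w-T$ is Fredholm of index zero.

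Suppose that $(w-T)U=0$. Taking imaginary parts gives $\cV^*\cP U=0$. By Rellich's lemma \cite{CK}, $H=G_k\cP U$ vanishes near infinity. It solves $\Curl\Curl H=k^2\mu_\Omega H$. For a constant $\mu$ with $\xi\cdot\mu\xi\ne0$, this system together with $\dv\mu H=0$ is elliptic, so its solutions are analytic. A solution that vanishes on one side of an interface solves the system of the other side across that interface. Hence $H=0$ everywhere, and $U=0$.

The same argument applies to $\eta^{-1}-G_k$, since $\eta^{-1}-G_0$ is coercive. \qed

\subsection{Proof of part (b)}
We use Campanato's iteration, with the invertibility of $w-T$ in place of coercivity. Let $\|V\|_{C^2}\le1$ and put $H=\Curl V+G_k\cP U$. Then $U=(w-\frac13\cP^*\cP)^{-1}\cP^*H$ in $\Omega$, and $\dv(\mu_\Omega H)=0$. Moreover $H=F+\nabla v$, where
\[
F=\Curl V+k^2\Phi_k*\cP U,\qquad v=\dv\Phi_k*\cP U .
\]
Near $\overline\Omega$, the field $F$ is bounded in $H^1\cap C^{0,1/2}$ and $v$ is bounded in $H^1$.

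\emph{Step 1: a local estimate.} Let $\psi\in H^1(\R^3)$ be supported in a ball of radius $\varrho$, with $\dv(\mu_\Omega\nabla\psi)=\dv g$ and $g\in L^2$. Put $U_1=(w-\frac13\cP^*\cP)^{-1}\cP^*\nabla\psi$ in $\Omega$. Then $\nabla\psi=G_0\cP U_1-G_0g$, and so
\[
(w-T)U_1=-\cP^*G_0g-\cK U_1 .
\]
Since $\|\cK U_1\|\le C\|U_1\|_{L^1}\le C\varrho^{3/2}\|U_1\|$, we obtain $\|\nabla\psi\|\le C\|g\|$ for small $\varrho$.

\emph{Step 2: the flat interface.} Move a boundary point to the origin, rotate, and flatten $\partial\Omega$ by a $C^{1,\alpha}$ map whose derivative at $0$ is $I$. The coefficient becomes $\mu_*+O(|x|^\alpha)$, where $\mu_*$ is symmetric and constant on each side of $\{x_3=0\}$. By absorption and scaling, the estimate of Step 1 holds for $\mu_*$ and all $\psi\in\dot H^1(\R^3)$. By symmetry, $\dv\mu_*\nabla$ is then an isomorphism from $\dot H^1$ onto its dual.

Let $\psi\in H^1$ solve $\dv(\mu_*\nabla\psi)=0$ in the unit ball. Apply the estimate to the tangential difference quotients of a cutoff of $\psi$, and iterate. This bounds all tangential derivatives in $H^1_{\rm loc}$. The equation gives the normal derivatives on each side, because $(\mu_*)_{33}\ne0$. Hence there is a continuous piecewise affine solution $\ell$ with $|\nabla(\psi-\ell)|\le C|x|\,\|\nabla\psi\|_{L^2}$ for $|x|\le\frac12$.

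\emph{Step 3: iteration.} In the flattened coordinates, subtract from $v$ a piecewise linear function of $x_3$ so as to remove the constant part of the source on each side. Then
\[
\dv(\mu_*\nabla v)=\dv g,\qquad|g|\le C|x|^{\alpha'}(1+|\nabla v|),\qquad\alpha'=\min(\alpha,\tfrac12).
\]
Let $m(\varrho)$ be the root mean square of $\nabla v$ on $\{|x|<\varrho\}$. Let $e(\varrho)$ be the minimum of the same quantity for $v-\ell$, over the continuous piecewise affine solutions $\ell$. Subtract from $v$ the whole-space solution with datum $g\chi_{\{|x|<\varrho\}}$, and apply Step 2 to the remainder. For $0<\vartheta<\frac12$ this gives
\[
e(\vartheta\varrho)\le C\vartheta\,e(\varrho)+C_\vartheta\,\varrho^{\alpha'}(1+m(\varrho)).
\]
Fix $\vartheta$ with $C\vartheta\le\frac12$, and put $\varrho_j=\vartheta^j\varrho_0$. Comparing the minimizers at consecutive scales yields
\[
m(\varrho_j)\le Cm(\varrho_0)+C\sum_{i\le j}e(\varrho_i)\le Cm(\varrho_0)+C\varrho_0^{\alpha'}\Big(1+\max_{i<j}m(\varrho_i)\Big).
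\]
For small $\varrho_0$, it follows that $m$ is bounded and that $e(\varrho)\le C\varrho^\gamma$ for some $\gamma>0$. These bounds are uniform over $\partial\Omega$. Together with interior estimates for the constant-coefficient elliptic operator $\dv\mu\nabla$, Campanato's criterion gives $\|H\|_{C^{0,\gamma}(\overline\Omega)}\le C$.

\emph{Step 4: translations.} Since $H$ is bounded, the interior $H^2$ estimate on a Whitney covering gives
\[
\int_{\{x\in\Omega:\ \mathrm{dist}(x,\partial\Omega)>\varrho\}}|\nabla U|^2\le C/\varrho .
\]
To estimate $\|U(\cdot+y)-U\|^2$, use the boundedness of $U$ within distance $2|y|$ of $\partial\Omega$, and this inequality with $\varrho=|y|$ elsewhere. Both parts are $O(|y|)$. \qed

\section{Appendix: lattice sums}

The boundedness of the symbol below and the inclusion for its range are due to \cite{CDN}, where Ewald summation is used. We give a different proof, which also yields \eqref{L}.

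\begin{lemma}\label{lattice}
Convolution with $\Upsilon_0(n)$ is bounded on $\ell^2(\Z^3)^3$. Its symbol $\widehat\Upsilon$ is real symmetric and continuous on $\mathbb T^3\setminus\{0\}$, and
\[
\widehat\Upsilon(\zeta)=\tfrac13I-\frac{\zeta\otimes\zeta}{|\zeta|^2}+o(1)\quad(\zeta\to0),\qquad\widehat\Upsilon(\pi,\pi,\pi)=0 .
\]
Formula \eqref{L} holds, and $\Sigma$ is a compact interval containing $[-\frac23\beta,\frac13\beta]$.
\end{lemma}

\begin{proof}
Let $\Upsilon^\square(n)$ be the matrix of $G_0+\frac13$ between two unit cubes whose centers differ by $n$. By Taylor's formula, $\Upsilon_0(n)-\Upsilon^\square(n)=O(|n|^{-5})$. This difference is even, trace free and covariant under the symmetry group of the cube. Its sum over $n$ commutes with that group, so it is a scalar matrix, and therefore zero. This proves \eqref{L} with $R_0=\cP^*(\Upsilon_0-\Upsilon^\square)\cP$.

The symbol of $\Upsilon^\square$ is
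\[
\sum_{\xi\in\zeta+2\pi\Z^3}\Big(\tfrac13I-\frac{\xi\otimes\xi}{|\xi|^2}\Big)\prod_{i=1}^3\frac{\sin^2(\xi_i/2)}{(\xi_i/2)^2}.
\]
The weights sum to one, and the series converges uniformly. This gives the boundedness, the continuity and the behavior at $0$. The point $(\pi,\pi,\pi)\in\mathbb T^3$ is fixed by the cubic group, so the symbol there is scalar and trace free, hence zero.

The ordered eigenvalues of $\cP^*\widehat\Upsilon\cP$ are continuous on the connected set $\mathbb T^3\setminus\{0\}$, and they all vanish at $(\pi,\pi,\pi)$. So the closure $\Sigma$ of their ranges is an interval. Finally, let $\zeta\to0$ parallel or orthogonally to a top eigenvector of $\mathbf P_0$. This shows that $\Sigma$ contains $-\frac23\beta$ and $\frac13\beta$.
\end{proof}

\begin{lemma}\label{sum4}
$\sum_{n\ne0}\partial_3^4\Phi_0(n)>0$.
\end{lemma}

\begin{proof}
In the plane $n_3=0$, the terms are $9/(4\pi|n|^5)$. By Poisson summation, each plane $n_3=l\neq0$ contributes $\frac12\sum_{\xi\in2\pi\Z^2}|\xi|^3e^{-|\xi||l|}>0$.
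\end{proof}

\end{document}
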